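\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}

\begin{document}

\title[Uniqueness of Conformally Compact Einstein Metrics]{A Short Proof of Uniqueness of Conformally Compact Einstein Metrics with Generalized Berger Conformal Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of G. Li's theorem that a generalized Berger metric on $\mathbb{S}^3$ near the round one is the conformal infinity of only one conformally compact Einstein manifold. Among Hadamard manifolds we obtain uniqueness for every generalized Berger metric, near the round one or not. After the known reduction to cohomogeneity one, smoothness at the center turns the Einstein equations into a first order system. Two solutions of that system are then compared at a single maximum point. A separate short argument treats all $\mathrm{SU}(k+1)$-invariant metrics on $\mathbb{S}^{2k+1}$.
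\end{abstract}

\maketitle

\section{Introduction}

This paper returns to the uniqueness problem studied by G. Li in \cite{Li1,Li2}, for conformally compact Einstein (CCE) metrics (see Definition \ref{defn_CCE}) whose conformal infinity is a homogeneous sphere. Let $\sigma_1,\sigma_2,\sigma_3$ be the standard left invariant coframe on $\mathbb{S}^3=\mathrm{SU}(2)$, so that $\sigma_1^2+\sigma_2^2+\sigma_3^2$ is the unit round metric. Our main concern is the generalized Berger metric
\begin{align}\label{eqn_Berger}
\hat g=\lambda_1\sigma_1^2+\lambda_2\sigma_2^2+\lambda_3\sigma_3^2,\qquad \lambda_1,\lambda_2,\lambda_3>0.
\end{align}

Graham and Lee \cite{GL} (see also \cite{Lee}) constructed a CCE metric on the ball for each conformal infinity near the round sphere. For the metrics \eqref{eqn_Berger}, fillings with half of the Weyl tensor equal to zero were found by Pedersen \cite{Pedersen} when two of the $\lambda_i$ agree, and by Hitchin \cite{Hitchin} in general. Li, Qing and Shi \cite{LQS} showed that, near the round sphere, every filling is a Hadamard manifold, that is, simply connected with non-positive sectional curvature. Building on X. Wang \cite{XWang}, Li \cite{Li1} proved that a Hadamard filling inherits the symmetry of its conformal infinity. This reduces uniqueness to a boundary value problem for ordinary differential equations.

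The main theorem of \cite{Li2} settles that problem for distinct $\lambda_i$ with $\lambda_2,\lambda_3<\lambda_1<\lambda_2+\lambda_3$, provided that $\lambda_2/\lambda_1$ and $\lambda_3/\lambda_2$ exceed a constant $\eta_0$ very close to $1$. Its proof combines a monotonicity lemma, a priori estimates at both singular endpoints, a bound on the Weyl tensor, and estimates for the total variation of the difference of two solutions. The method is carried further in \cite{Li3}. Later, Chang, Ge and Qing \cite{CGQ} proved uniqueness for all conformal infinities sufficiently near the round $\mathbb{S}^3$ by a compactness theorem (see \cite{CGJQ} for higher dimensions). We use none of these estimates, and we show the following.

\begin{thm}\label{thm_main}
Let $\hat g$ be any metric of the form \eqref{eqn_Berger}. Up to isometry, there is at most one Hadamard manifold $(M^4,g)$ which is conformally compact Einstein with conformal infinity $(\mathbb{S}^3,[\hat g])$. When it exists, $g$ is the metric of Hitchin \cite{Hitchin} (of Pedersen \cite{Pedersen}, if two of the $\lambda_i$ agree).
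\end{thm}

Thus Theorem 1.1 of \cite{Li2} holds for every $\eta_0\in(0,1)$, and without the condition $\lambda_1<\lambda_2+\lambda_3$. Its statement about the Graham--Lee metric, and Theorem 1.2 of \cite{Li2}, are contained in the following corollary.

\begin{thm}\label{thm_near}
If all the ratios $\lambda_i/\lambda_j$ are sufficiently close to $1$, then up to isometry there is exactly one conformally compact Einstein manifold with conformal infinity $(\mathbb{S}^3,[\hat g])$. Its metric is both the one in Theorem \ref{thm_main} and the Graham--Lee metric.
\end{thm}

We start from the reduction in \cite{Li1}, as \cite{Li2} does. The proof then has two steps. In the first, the Bianchi identity shows that one half of the Weyl tensor must vanish, since otherwise it would blow up at the center. This gives a first order system. In the second, we change the independent variable so that a maximum principle applies to the difference of two solutions.

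The ingredients of the first step are known. The first order system is the self-dual Einstein system of Bianchi type IX, in the form given by Cveti\v{c}, Gibbons, L\"u and Pope \cite{CGLP}. Broder \cite{Broder} derives the linear system \eqref{eqn_Bianchi} below, and uses it to force half of the Weyl tensor to vanish for cohomogeneity one Einstein metrics on closed $4$-manifolds. Q. S. Wang \cite{QWang} found numerically that the $\mathrm{SU}(2)$-invariant negative Einstein metrics with a fixed point are Hitchin's. The second step adapts a familiar comparison idea for monotone systems with a first integral (compare \cite{Mierczynski}), and we have not seen it applied to this problem. It makes any appeal to Hitchin's twistor classification unnecessary: we quote \cite{Hitchin,Pedersen} only to name the unique metric.

The higher dimensional uniqueness theorem of \cite{Li2} also has a short proof, independent of the one above. Let $n=2k+1\geq3$, let $\eta$ be the standard contact form on $\mathbb{S}^n$, and write the unit round metric as $\eta^2+h$.

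\begin{thm}\label{thm_SU}
Let $\hat g=\lambda_1\eta^2+\lambda_2h$ with $\lambda_1,\lambda_2>0$. Up to isometry, there is at most one Hadamard conformally compact Einstein manifold with conformal infinity $(\mathbb{S}^n,[\hat g])$. If $\lambda_1/\lambda_2$ is sufficiently close to $1$, the Graham--Lee metric is the only conformally compact Einstein filling.
\end{thm}

In \cite{Li2} this is stated for $\frac1{n+1}<\lambda_1/\lambda_2<n+1$. We do not discuss the existence theorem of \cite{Li2}.

In Section \ref{section2} we state the results that we quote and record the curvature formulas. In Section \ref{section3} we carry out the two steps, in Lemmas \ref{lem_firstorder} and \ref{lem_unique}, and deduce Theorems \ref{thm_main} and \ref{thm_near}. In Section \ref{section4} we prove Theorem \ref{thm_SU}.

\section{Preliminaries}\label{section2}

\begin{defn}\label{defn_CCE}
Let $M$ be the interior of a compact connected manifold $\overline M^{\,n+1}$ with boundary. Let $\rho$ be a smooth function on $\overline M$ which is positive on $M$ and vanishes exactly to first order on $\partial M$. A metric $g$ on $M$ is conformally compact Einstein if $\mathrm{Ric}_g=-ng$ and $\rho^2g$ extends to a $C^2$ metric on $\overline M$. The conformal class which $\rho^2g$ induces on $\partial M$ is the conformal infinity of $g$.
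\end{defn}

For odd $n$ and smooth conformal infinity, the compactification is smooth in suitable coordinates \cite{CDLS}. We use the following two published theorems.

\begin{thm}[{\cite[Theorems 3.4 and 3.6, Lemma 4.2]{Li1}}]\label{thm_symmetry}
Let a compact connected Lie group $G$ act transitively and isometrically on $(\mathbb{S}^n,\hat g)$, $n\geq3$. Let $(M,g)$ be a Hadamard CCE manifold with conformal infinity $(\mathbb{S}^n,[\hat g])$. Then there are a point $p_0\in M$ and geodesic polar coordinates $M\setminus\{p_0\}\cong(0,\infty)\times\mathbb{S}^n$ in which
\[
g=dr^2+g_r,
\]
each $g_r$ is $G$-invariant, and $e^{-2r}g_r\to C\hat g$ as $r\to\infty$ for some $C>0$. If $n=3$ and $\hat g$ is given by \eqref{eqn_Berger}, then $g_r$ is diagonal in the coframe $\sigma_1,\sigma_2,\sigma_3$.
\end{thm}

(For round $\hat g$ the manifold is hyperbolic space, see \cite{LQS}, and the conclusion is clear.)

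\begin{thm}[{\cite[Theorem 1.6]{LQS}}, together with \cite{WY}]\label{thm_gap}
For $n\geq3$ there is $\delta>0$ with the following property. If the Yamabe constant of $(\mathbb{S}^n,[\hat g])$ is at least $1-\delta$ times that of the round sphere, then every CCE manifold with this conformal infinity is simply connected and negatively curved.
\end{thm}

Now let $n=3$. Until the end of Section \ref{section3}, $(i,j,k)$ denotes any cyclic permutation of $(1,2,3)$. A prime always denotes $d/dr$. By Theorem \ref{thm_symmetry}, a Hadamard filling of \eqref{eqn_Berger} has the form
\begin{align}\label{eqn_metric}
g=dr^2+a_1(r)^2\sigma_1^2+a_2(r)^2\sigma_2^2+a_3(r)^2\sigma_3^2,\qquad 0<r<\infty,
\end{align}
with smooth $a_i>0$. In geodesic polar coordinates $r^{-2}g_r$ is smooth up to $r=0$. There it is an invariant metric of constant curvature one, hence equal to $\sum\sigma_i^2$. So we have the boundary conditions
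\begin{align}
&a_i\to0,\quad a_i'\to1 &&\text{as } r\to0,\label{eqn_BV0}\\
&a_i\to\infty,\quad a_i/a_j\to\sqrt{\lambda_i/\lambda_j} &&\text{as } r\to\infty.\label{eqn_BVinfty}
\end{align}

Let $e_0,\dots,e_3$ be the orthonormal frame dual to $dr,a_1\sigma_1,a_2\sigma_2,a_3\sigma_3$, and let $K_{pq}$ be the sectional curvature of $g$ on $e_p\wedge e_q$. Put
\[
\kappa_i=\frac{a_i'}{a_i},\qquad m_i=\frac{a_j^2+a_k^2-a_i^2}{a_1a_2a_3},\qquad\text{so that}\qquad m_j+m_k=\frac{2a_i}{a_ja_k}.
\]
The spheres $r=\mathrm{const}$ have principal curvatures $\kappa_i$ and intrinsic Ricci curvatures $2m_jm_k$ in the directions $e_i$ \cite[Theorem 4.3]{Milnor}. The Jacobi and Gauss equations therefore give
\begin{align}\label{eqn_curvature}
K_{0i}=-\frac{a_i''}{a_i},\qquad K_{jk}=m_i(m_j+m_k)-m_jm_k-\kappa_j\kappa_k.
\end{align}
Since $\mathrm{Ric}_{00}+\mathrm{Ric}_{ii}-\mathrm{Ric}_{jj}-\mathrm{Ric}_{kk}=2(K_{0i}-K_{jk})$, the equation $\mathrm{Ric}_g=-3g$ implies
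\begin{align}\label{eqn_Einstein}
K_{0i}=K_{jk},\qquad K_{01}+K_{02}+K_{03}=-3.
\end{align}

\section{Uniqueness of Conformally Compact Einstein Metrics with Generalized Berger Conformal Infinity}\label{section3}

The two lemmas of this section make no assumption on the sign of the sectional curvature. We begin by lowering the order of the Einstein equations. For a metric \eqref{eqn_metric}, define
\[
b_i=a_i(\kappa_i+m_i)=a_i'+\frac{a_j^2+a_k^2-a_i^2}{a_ja_k}.
\]
By \eqref{eqn_BV0}, $a_i/r\to1$ and $b_i\to2$ as $r\to0$. For hyperbolic space, $a_i=\sinh r$ and $b_i=1+\cosh r$.

\begin{lem}\label{lem_firstorder}
If the metric \eqref{eqn_metric} satisfies $\mathrm{Ric}_g=-3g$ and \eqref{eqn_BV0}, then
\begin{align}\label{eqn_firstorder}
b_i'=a_i,\qquad b_jb_k-2b_i=a_ja_k.
\end{align}
\end{lem}

\begin{proof}
Set $R_i=m_j(\kappa_k-\kappa_i)+m_k(\kappa_j-\kappa_i)$, and note that $R_1+R_2+R_3=0$. Differentiating $a_im_i=a_j/a_k+a_k/a_j-a_i^2/(a_ja_k)$ gives
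\[
\frac{(a_im_i)'}{a_i}=\frac{(a_j^2-a_k^2)(\kappa_j-\kappa_k)+a_i^2(\kappa_j+\kappa_k-2\kappa_i)}{a_1a_2a_3}=R_i.
\]
Hence by \eqref{eqn_curvature} we have $b_i'/a_i=R_i-K_{0i}$, and also
\[
\frac{b_jb_k-2b_i}{a_ja_k}=(\kappa_j+m_j)(\kappa_k+m_k)-(m_j+m_k)(\kappa_i+m_i)=R_i-K_{jk}.
\]
By \eqref{eqn_Einstein} these two quantities are equal. Calling their common value $\mu_i$, we obtain
\begin{align}\label{eqn_mu}
b_i'=\mu_ia_i,\qquad b_jb_k-2b_i=\mu_ia_ja_k,\qquad \mu_1+\mu_2+\mu_3=3.
\end{align}
It remains to show that $\mu_i\equiv1$.

The definition of the $b_i$ gives $(a_ja_k)'=a_jb_k+a_kb_j-2a_i$. Differentiating the second equation of \eqref{eqn_mu} and inserting the first, we find
\begin{align}\label{eqn_Bianchi}
\mu_i'=\frac{b_k}{a_k}(\mu_j-\mu_i)+\frac{b_j}{a_j}(\mu_k-\mu_i).
\end{align}
Let $Q=\sum(\mu_i-1)^2=\frac13\sum(\mu_i-\mu_j)^2$, the sums being cyclic. We have $b_k/a_k\geq1/r$ on some interval $(0,r_0]$, and there
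\[
Q'=-2\sum\frac{b_k}{a_k}(\mu_i-\mu_j)^2\leq-\frac6r\,Q.
\]
So $r^6Q$ is non-negative and non-increasing on $(0,r_0]$. On the other hand, the second equation of \eqref{eqn_mu} shows that $r^2\mu_i\to0$ as $r\to0$, so $r^6Q\to0$. Therefore $\mu_i=1$ on $(0,r_0]$. By uniqueness for the linear system \eqref{eqn_Bianchi}, $\mu_i=1$ for all $r>0$.
\end{proof}

\begin{Remark}
Up to a constant factor, the $\mu_i-1$ are the eigenvalues of one half of the Weyl tensor, and \eqref{eqn_Bianchi} is the Bianchi identity for that half; see \cite{Broder}. This explains the choice of the $b_i$, but it is not needed in the proof.
\end{Remark}

Next we compare two solutions.

\begin{lem}\label{lem_unique}
For given $\lambda_1,\lambda_2,\lambda_3>0$, at most one metric of the form \eqref{eqn_metric} satisfies $\mathrm{Ric}_g=-3g$, \eqref{eqn_BV0} and \eqref{eqn_BVinfty}.
\end{lem}

\begin{proof}
Since $b_i'=a_i>0$ and $a_i\to\infty$, each $b_i$ increases from $2$ to $\infty$. Put
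\[
y_i=\log(b_i/2),\qquad s=y_1+y_2+y_3.
\]
Then $y_i'=a_i/b_i>0$, and $r\mapsto s$ is an increasing diffeomorphism of $(0,\infty)$. Dividing the second equation of \eqref{eqn_firstorder} by $b_jb_k$ gives
\begin{align}\label{eqn_product}
y_j'y_k'=1-e^{2y_i-s}.
\end{align}
In particular $f_i:=(1-e^{2y_i-s})^{-1}$ is positive, and for fixed $s$ it is a strictly increasing function of $y_i<s/2$. By \eqref{eqn_product} we have $y_i'=y_1'y_2'y_3'\,f_i$. With $s$ as the independent variable, this becomes
\begin{align}\label{eqn_flow}
\frac{dy_i}{ds}=\frac{f_i}{f_1+f_2+f_3}.
\end{align}
By l'H\^opital's rule and \eqref{eqn_BVinfty}, $b_i/b_j\to\sqrt{\lambda_i/\lambda_j}$ as $r\to\infty$. Hence
\begin{align}\label{eqn_limits}
\lim_{s\to0}y_i=0,\qquad \lim_{s\to\infty}\Big(y_i-\frac s3\Big)=\frac16\log\frac{\lambda_i^2}{\lambda_j\lambda_k}.
\end{align}

Let $\tilde g$ be a second such metric, with corresponding functions $\tilde y_i(s)$ and $\tilde f_i(s)$, and set $z_i(s)=y_i(s)-\tilde y_i(s)$. Then $z_1+z_2+z_3=0$, and by \eqref{eqn_limits} each $z_i$ tends to $0$ at both ends of $(0,\infty)$.

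Suppose that the $z_i$ do not all vanish identically. Choose an index $i$ and a point $s_0\in(0,\infty)$ at which $|z_i(s_0)|$ is largest among all indices and all points. Exchanging $g$ and $\tilde g$ if necessary, we may assume $z_i(s_0)>0$. At $s_0$ we have $z_j=-z_i-z_k\leq-z_i+|z_k|\leq0$, and likewise $z_k\leq0$. Thus
\[
f_i>\tilde f_i,\qquad f_j\leq\tilde f_j,\qquad f_k\leq\tilde f_k\qquad\text{at } s_0.
\]
By \eqref{eqn_flow}, $\frac{dz_i}{ds}(s_0)>0$, which is impossible at an interior maximum. Therefore $y_i(s)=\tilde y_i(s)$ for all $i$ and $s$.

Finally, the functions $y_i(s)$ determine the metric. Indeed, \eqref{eqn_product} gives $y_i'=\sqrt{f_i/(f_jf_k)}$ as a function of $s$, and then
\[
a_i=2e^{y_i}y_i',\qquad r=\int_0^s\frac{ds}{y_1'+y_2'+y_3'}.
\]
Hence $g=\tilde g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_symmetry}, any two Hadamard fillings have the form \eqref{eqn_metric} away from their centers, and satisfy \eqref{eqn_BV0} and \eqref{eqn_BVinfty}. By Lemma \ref{lem_unique} they are isometric away from the centers. The isometry extends over the centers by taking metric completions.

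For the last assertion, recall that Hitchin \cite{Hitchin}, and Pedersen \cite{Pedersen} when two of the $\lambda_i$ agree, construct a CCE metric on the ball with conformal infinity $[\hat g]$. It is invariant under $\mathrm{SU}(2)$, which fixes the center, and it is diagonal in the $\sigma_i$. So it has the form \eqref{eqn_metric}. It satisfies \eqref{eqn_BV0} because it is smooth at the center. It satisfies \eqref{eqn_BVinfty} because, for an invariant $\rho$, the metrics $\rho^2g_r$ converge to a multiple of $\hat g$. By Lemma \ref{lem_unique} it is isometric to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_near}]
As the ratios $\lambda_i/\lambda_j$ tend to $1$, the metric $\lambda_1^{-1}\hat g$ converges smoothly to the round metric, so its Yamabe constant tends to that of the round sphere. For ratios close enough to $1$, Theorem \ref{thm_gap} shows that every CCE filling is a Hadamard manifold, and Theorem \ref{thm_main} shows that any two are isometric. For ratios close enough to $1$, the Graham--Lee metric \cite{GL,Lee} exists and is one of these fillings.
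\end{proof}

\section{Uniqueness of Conformally Compact Einstein Metrics with $\mathrm{SU}(k+1)$-invariant Conformal Infinity}\label{section4}

In this case the Einstein equations can be integrated directly. The integration goes back to B\'erard-Bergery \cite{BB} and to Page and Pope \cite{PP}. Matsumoto \cite{Matsumoto} used it to construct fillings of Berger spheres, and we use it to read off uniqueness.

\begin{proof}[Proof of Theorem \ref{thm_SU}]
Theorem \ref{thm_symmetry} with $G=\mathrm{U}(k+1)$ gives
\[
g=dr^2+u(r)^2\eta^2+v(r)^2h,
\]
where $e^{-r}u$ and $e^{-r}v$ have positive limits as $r\to\infty$, and $v^2/u^2\to\lambda_2/\lambda_1$. As in Section \ref{section2}, $u,v\to0$ and $u',v'\to1$ as $r\to0$.

The metric $g_r$ has Ricci curvature $2ku^2/v^4$ along the Hopf fibres and $(2k+2)/v^2-2u^2/v^4$ on $\ker\eta$. The Ricci curvatures of $g$ in the radial and fibre directions are equal. This fact and the twice contracted Gauss equation give, respectively,
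\begin{gather}
\frac{v''}{v}-\frac{u'v'}{uv}+\frac{u^2}{v^4}=0,\label{eqn_SU1}\\
2\frac{u'v'}{uv}+(2k-1)\frac{(v')^2}{v^2}+\frac{u^2}{v^4}=n+\frac{2k+2}{v^2}.\label{eqn_SU2}
\end{gather}

Let $t=\int_0^ru\,dr\in(0,\infty)$, and let a dot denote $d/dt$. Then \eqref{eqn_SU1} reads $\ddot v=-v^{-3}$, so $\frac12\frac{d^2}{dt^2}(v^2)=\dot v^2-v^{-2}$ is a constant $c$. As $t\to0$, we have $v^2\to0$ and $\frac{d}{dt}(v^2)=2vv'/u\to2$. Hence $v^2=2t+ct^2$. Since $e^{-r}u$ has a positive limit, $t/u\to1$ as $r\to\infty$, and therefore $c=\lambda_2/\lambda_1$. Thus $v(t)$ is determined by $\hat g$, and $\dot v>0$.

Now \eqref{eqn_SU2} is a linear equation for $U=u^2$:
\[
\frac{\dot v}{v}\,\dot U+\Big((2k-1)\frac{\dot v^2}{v^2}+\frac1{v^4}\Big)U=n+\frac{2k+2}{v^2}.
\]
Both coefficients on the left are positive, so the square of the difference of two solutions is non-increasing. For two fillings this square tends to $0$ as $t\to0$, and so it vanishes identically. Thus $u(t)$, $v(t)$ and $r=\int_0^tdt/u$ are determined by $\hat g$, which proves the first assertion. The second follows from Theorem \ref{thm_gap}, exactly as in the proof of Theorem \ref{thm_near}.
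\end{proof}

\end{document}
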